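\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\roi}{\mathfrak{o}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Differencing once:\\ A short proof of the square function estimate
for polynomial curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^4$ square function estimate of Biggs,
Brandes and Hughes for a polynomial curve $(T,\phi(T))$ over a local field
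whose characteristic does not divide $\deg\phi$. The geometry reduces to
one application of Lagrange's interpolation formula to the first difference
$\phi(T+h)-\phi(T)$. The same argument serves for all local fields, and it
improves the constants over $\R$ and $\C$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A square function estimate says that the pieces of an extension operator
belonging to short arcs of a curve behave almost as if they had independent
random signs. For planar curves with non-vanishing curvature, the $L^4$
estimate goes back to Fefferman \cite{F} and C\'ordoba \cite{C}. Gressman,
Guo, Pierce, Roos and Yung \cite{GGPRY} treated non-degenerate curves in
$\R^n$ by showing that the near-solutions of an associated system of
equations are essentially diagonal.

Biggs, Brandes and Hughes \cite{BBH} took up polynomial curves
$\gamma(T)=(T,\phi(T))$ over arbitrary local fields. Here the curvature may
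vanish, and the system
\begin{equation}\label{eq:system}
\gamma(s)-\gamma(t)=\gamma(s')-\gamma(t')
\end{equation}
may have off-diagonal solutions. They study these through the roots of a
trivariate polynomial obtained by differencing $\phi$ twice.

The later works known to us concern special classes of curves. Hickman and
Wright \cite{HW} and Hughes \cite{H} treat the moment curve over local
fields, and \cite{H} also considers non-degenerate polynomial curves over
$\R$ and $\C$. Schippa \cite{S} and Bulj, Inami and Shiraki \cite{BIS}
obtain sharp estimates for real power curves. Our aim is to prove the main
theorem of \cite{BBH}, in its full generality, without describing the
solutions of \eqref{eq:system}.

\subsection{An indication of the result}

Let $K$ be a local field, and let $\phi\in K[T]$ have degree $k\geq2$, not
divisible by the characteristic of $K$. Write $E_\roi$ for the extension
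operator of $\gamma$ over the unit ball, and $S_R$ for the square function
formed from pieces of size $R^{-1}$. Theorem~2.2 of \cite{BBH} states that
\begin{equation}\label{eq:BBH}
\|E_\roi f\|_{L^4(W_B)}\leq 5\,k^{1/4}\,\|S_Rf\|_{L^4(W_B)}
\end{equation}
whenever $W_B$ is the weight attached to a ball $B\subset K^2$ of diameter
at least $C_\phi R^k$. Remark~2.4 there lowers the factor $5$ to $\sqrt5$
over $\R$, and to $1$ over non-Archimedean fields. Theorem~\ref{thm:main}
below gives \eqref{eq:BBH} with the factor $2^{7/4}$ over $\C$, the factor
$2$ over $\R$, and the factor $1$ otherwise. It therefore contains all of
these statements.

\subsection{Overview of the approach: first differences}

The argument in \cite{BBH} fixes the intervals containing $s$ and $t$ in
\eqref{eq:system}, and counts the intervals available to $s'$ and $t'$. We
instead fix the common value $(h,y)$ of the two sides. The equation
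$\gamma(s)-\gamma(t)=(h,y)$ says that $s=t+h$ and
\[
\phi(t+h)-\phi(t)-y=0 .
\]
For $h\neq0$ this has degree $k-1$ in $t$, and so has at most $k-1$
solutions. Lagrange's formula makes the count stable, since it shows that
the left side cannot even be small at $k$ well separated points. Hence each
frequency occurs in at most $k-1$ of the products $E_If\,\overline{E_Jf}$
with $I\neq J$ in a separated family. Plancherel's theorem then finishes
the proof.

This dispenses with the second order differencing polynomial, its
factorization, the lower bound for its root-free factor, and the count of
quadruples of intervals. The change is more than a rearrangement:
Section~\ref{sec:example} shows that the count with two intervals fixed can
be unbounded.

The tools are classical. Passing from bounded overlap of Fourier supports
to an $L^4$ estimate is the C\'ordoba--Fefferman argument. The closest
earlier proof we know is that of \cite[Section~2]{BIS}, which bounds the
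pointwise overlap of \emph{sums} of arcs of the real curve $(t,|t|^a)$ by
convexity, a sublevel set estimate and a comparison of areas. Passing to
separated families and removing the diagonal from $|\sum_I E_If|^2$ are
standard devices; see \cite{GGPRY} for the first and \cite{CDW} for a
recent use of both. Controlling sublevel sets by Lagrange interpolation is
an idea from \cite{AKC,CCW}. Our contribution is the observation that,
applied to \emph{differences} of arcs, these tools give the whole theorem
over every local field.

\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes the notation and states the theorem.
Section~\ref{sec:prop} proves the overlap bound, and
Section~\ref{sec:proof} deduces the theorem. Section~\ref{sec:real}, which
is not needed for the proof, treats real curves of finite type and gives
the example just mentioned.

\section{Set-up for local fields}\label{sec:setup}

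We work with the partitions, balls and weights of \cite{BBH}. Let $|\cdot|$
be the absolute value of the local field $K$; on $\C$ we mean the usual
modulus. On $K^2$ put $|x|=\max\{|x_1|,|x_2|\}$. Given a non-trivial
continuous additive character $e$ of $K$, we write
\[
\cF G(\xi)=\int_{K^2}G(x)\,e(-x\cdot\xi)\dd x ,
\]
where the integral is taken against Haar measure. By Plancherel's theorem,
$\cF$ extends to a constant multiple of an isometry of $L^2(K^2)$. We call
a family of sets \emph{$\delta$-separated} if any two distinct members are
at distance at least $\delta$.

\subsection{Non-Archimedean local fields}

Here $\roi=\{t:|t|\leq1\}$. The \emph{scales} are the numbers $R\geq1$ in
the value group of $K$, and $\cP_R$ is the partition of $\roi$ into closed
balls of radius $R^{-1}$. Points of different balls are more than $R^{-1}$
apart, so $\cP_R$ is $R^{-1}$-separated. Any choice of $e$ is allowed.

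\subsection{Archimedean local fields}

Here $e(z)=\exp(-2\pi i\operatorname{Re}z)$, and $\roi$ is the interval
$[-\frac12,\frac12]$ in $\R$, or the square
$[-\frac12,\frac12]+i[-\frac12,\frac12]$ in $\C$. The scales are the
numbers $R\in\N$, and $\cP_R$ is the partition of $\roi$, up to a null set,
into half-open intervals or squares of side $R^{-1}$. A ball in $K^2$ is an
axis-parallel cube, and its diameter means its side-length.

Sort the members of $\cP_R$ by the parity of their position in each real
coordinate. Together with the previous subsection, this shows that
\begin{equation}\label{eq:classes}
\cP_R\text{ splits into $m$ families, each of which is $R^{-1}$-separated,}
\end{equation}
where $m=1$ for non-Archimedean $K$, $m=2$ for $\R$ and $m=4$ for $\C$.

\subsection{Smooth localization}

Let $B\subset K^2$ be a ball with center $b$ and diameter $D$. For
non-Archimedean $K$, the weight $W_B$ is the indicator function of $B$. For
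Archimedean $K$, fix any Schwartz function $w\geq0$ on $\R$ with $w\geq1$
on $[-1,1]$ and with Fourier support in $[-1,1]$. Then
$W_B(x)=\prod_j w((x_j-b_j)/D)$, where the product runs over the two or
four real coordinates.

We use only one property of these weights. There is a constant $A$,
independent of $B$, such that
\begin{equation}\label{eq:weight}
W_B=|V|^2\quad\text{for some }V\in L^2(K^2)
\text{ with }\cF V(\xi)=0\text{ whenever }|\xi|>A/D .
\end{equation}
In the non-Archimedean case take $V=W_B$ and $A=|z|$, where $z$ is any
element with $e(z)\neq1$. If $|\xi|>A/D$, then $x\mapsto e(x\cdot\xi)$ is a
non-trivial character of the compact group $B-b$, so its integral vanishes.

In the Archimedean case we recall the Fej\'er--Riesz theorem for the line,
due to Boas, Kac and Krein (see \cite{BK,EGR}): \emph{a non-negative
integrable function $w$ on $\R$ with Fourier support in $[-1,1]$ equals
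$|v|^2$ for some $v\in L^2(\R)$ with Fourier support in
$[-\frac12,\frac12]$.} We take $V(x)=\prod_jv((x_j-b_j)/D)$ and $A=1$. The
citation serves only to admit every choice of $w$. It is not needed if $w$
is constructed as such a square in the first place.

\subsection{Statement of the main theorem}

For $\gamma(T)=(T,\phi(T))$, $f\in L^1(\roi)$ and measurable
$I\subset\roi$, put
\[
E_If(x)=\int_If(t)\,e(\gamma(t)\cdot x)\dd t
\qquad\text{and}\qquad
S_Rf=\Big(\sum_{I\in\cP_R}|E_If|^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $K$ be a local field, and let $\phi\in K[T]$ have degree $k\geq2$,
where $k\neq0$ in $K$. There is a constant $C_\phi>0$ such that
\begin{equation}\label{eq:main}
\int_{K^2}|E_\roi f|^4\,W_B\leq\kappa k\int_{K^2}(S_Rf)^4\,W_B
\end{equation}
for every scale $R$, every ball $B\subset K^2$ of diameter at least
$C_\phi R^k$ and every $f\in L^1(\roi)$. Here $\kappa=1$ for
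non-Archimedean $K$, $\kappa=16$ for $K=\R$ and $\kappa=128$ for $K=\C$.
\end{theorem}

Since $128<5^4$, taking fourth roots gives \eqref{eq:BBH}.

\section{The main proposition}\label{sec:prop}

\begin{proposition}\label{prop:overlap}
For $K$ and $\phi$ as in Theorem~\ref{thm:main}, there is a constant
$c\in(0,\frac14]$ with the following property. Let $0<\delta\leq1$, and let
$\cQ$ be a $\delta$-separated family of subsets of $\roi$. For $I,J\in\cQ$
put
\[
\Omega_{I,J}=\big\{\xi\in K^2:\ |\gamma(s)-\gamma(t)-\xi|\leq c\delta^k
\text{ for some }s\in I,\ t\in J\big\}.
\]
Then each point of $K^2$ lies in $\Omega_{I,J}$ for at most $k-1$ ordered
pairs $(I,J)$ with $I\neq J$.
\end{proposition}

\begin{proof}
Let $a$ be the leading coefficient of $\phi$, so that $\lambda=|ka|$ is
positive. Let $L$ be a Lipschitz constant for $\phi$ on $\{|t|\leq2\}$; one
exists because $(\phi(X)-\phi(Y))/(X-Y)$ is a polynomial. Set
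\[
c=\min\Big\{\frac14,\ \frac{\lambda}{2^{k+1}k(L+1)}\Big\}.
\]
Suppose that a point $(h,y)$ lies in $\Omega_{I_j,J_j}$ for $k$ distinct
pairs $(I_j,J_j)$ with $I_j\neq J_j$. For $1\leq j\leq k$ choose
$s_j\in I_j$ and $t_j\in J_j$ such that
\begin{equation}\label{eq:near}
|s_j-t_j-h|\leq c\delta^k
\qquad\text{and}\qquad
|\phi(s_j)-\phi(t_j)-y|\leq c\delta^k .
\end{equation}
Since $I_1\neq J_1$, we have $|s_1-t_1|\geq\delta$. Since the pairs are
distinct, for $i\neq j$ we have $|t_i-t_j|\geq\delta$ or
$|s_i-s_j|\geq\delta$. As $c\delta^k\leq\delta/4$, the first inequality in
\eqref{eq:near} now gives
\[
|h|\geq\delta/2
\qquad\text{and}\qquad
|t_i-t_j|\geq\delta/2\quad(i\neq j).
\]

The polynomial $P(T)=\phi(T+h)-\phi(T)-y$ has degree $k-1$ and leading
coefficient $kah$. By \eqref{eq:near},
\[
|P(t_j)|\leq|\phi(t_j+h)-\phi(s_j)|+c\delta^k\leq(L+1)c\delta^k .
\]
Comparing coefficients of $T^{k-1}$ in Lagrange's formula
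$P(T)=\sum_jP(t_j)\prod_{i\neq j}\frac{T-t_i}{t_j-t_i}$, we obtain
\begin{equation}\label{eq:Lagrange}
kah=\sum_{j=1}^k\frac{P(t_j)}{\prod_{i\neq j}(t_j-t_i)} .
\end{equation}
The left side has absolute value at least $\lambda\delta/2$. The right side
has absolute value at most
$k(L+1)c\delta^k(2/\delta)^{k-1}\leq\lambda\delta/4$. This is a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\delta=R^{-1}$ and $C_\phi=A/c$. By \eqref{eq:weight} we have
$W_B=|V|^2$, where $\cF V$ vanishes for $|\xi|>c\delta^k$. Write
$\|\cdot\|_p$ for the norm of $L^p(W_B)$, and $F_I$ for the bounded
function $E_If$. For each family $\cQ$ in \eqref{eq:classes}, set
\[
F_\cQ=\sum_{I\in\cQ}F_I,\qquad
G_\cQ=\sum_{I\in\cQ}|F_I|^2,\qquad
H_\cQ=\sum_{\substack{I,J\in\cQ\\ I\neq J}}F_I\overline{F_J},
\]
so that $|F_\cQ|^2=G_\cQ+H_\cQ$. The function
\[
\cF(F_I\overline{F_J}V)(\xi)
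=\int_I\int_Jf(s)\overline{f(t)}\,
\cF V\big(\xi-\gamma(s)+\gamma(t)\big)\dd t\dd s
\]
vanishes outside $\Omega_{I,J}$. Proposition~\ref{prop:overlap} and the
Cauchy--Schwarz inequality therefore give
\[
|\cF(H_\cQ V)|^2\leq(k-1)\sum_{I\neq J}|\cF(F_I\overline{F_J}V)|^2
\]
almost everywhere. Integrating and applying Plancherel's theorem, we find
that
\[
\|H_\cQ\|_2^2\leq(k-1)\sum_{I\neq J}\int|F_I|^2|F_J|^2\,W_B
\leq(k-1)\|G_\cQ\|_2^2 .
\]
Consequently,
\begin{equation}\label{eq:oneclass}
\|F_\cQ\|_4^4=\|G_\cQ+H_\cQ\|_2^2
\leq2\big(\|G_\cQ\|_2^2+\|H_\cQ\|_2^2\big)\leq2k\,\|G_\cQ\|_2^2 .
\end{equation}
Now $E_\roi f=\sum_\cQ F_\cQ$ and $(S_Rf)^2=\sum_\cQ G_\cQ$, with $m$ terms
in each sum. By H\"older's inequality and the fact that $G_\cQ\geq0$,
\[
\|E_\roi f\|_4^4\leq m^3\sum_\cQ\|F_\cQ\|_4^4
\leq2m^3k\sum_\cQ\|G_\cQ\|_2^2\leq2m^3k\,\|S_Rf\|_4^4 .
\]
This proves \eqref{eq:BBH} for every $K$, and \eqref{eq:main} for $\R$ and
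$\C$.

When $K$ is non-Archimedean we have $m=1$, and it remains to remove the
factor $2$ from \eqref{eq:oneclass}. By the ultrametric inequality,
$|\xi_1|\leq\delta$ on each $\Omega_{I,I}$, while $|\xi_1|>\delta$ on each
$\Omega_{I,J}$ with $I\neq J$. Hence $G_\cQ$ and $H_\cQ$ are orthogonal in
$L^2(W_B)$, and the factor $2$ may be omitted. \qed

\section{Complements over the real field}\label{sec:real}

\subsection{Curves of finite type}

The same proof gives the weighted form of \cite[Theorem~1.1]{BBH}.

\begin{theorem}\label{thm:real}
Let $K=\R$ and $k\geq2$. The conclusion of Theorem~\ref{thm:main} holds for
every real-valued $\phi\in C^k(\roi)$ such that $\phi^{(k)}$ has no zero on
$\roi$.
\end{theorem}

\begin{proof}
Extend $\phi$ to a $C^k$ function on $\R$ whose $k$th derivative is
constant on each side of $\roi$. Then $|\phi^{(k)}|\geq\mu$ on $\R$ for
some $\mu>0$. The right side of \eqref{eq:Lagrange} is the coefficient of
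$T^{k-1}$ in the polynomial of degree less than $k$ that agrees with $P$ at
$t_1,\dots,t_k$. By repeated use of Rolle's theorem, it equals
\[
\frac{P^{(k-1)}(\zeta)}{(k-1)!}
=\frac{\phi^{(k-1)}(\zeta+h)-\phi^{(k-1)}(\zeta)}{(k-1)!}
\]
for some $\zeta\in\R$. By the mean value theorem, this has absolute value
at least $\mu|h|/(k-1)!$. So the proof of Proposition~\ref{prop:overlap}
applies with $\lambda=\mu/(k-1)!$, and Section~\ref{sec:proof} is
unchanged.
\end{proof}

\begin{remark}
Since $W_B\geq1$ on $B$, the left side of \eqref{eq:main} may be replaced
by $\int_B|E_\roi f|^4$. Theorem~1.1 of \cite{BBH} is stated with $L^4(B)$
on both sides, although the argument there is given for the weighted norms
(see \cite[Remark~2.1]{BBH}). The weight on the right is in fact needed.

To see this, let $\phi$ be a polynomial, and fix $R$, $B$ and $I\in\cP_R$.
Suppose that $g\in L^{4/3}(B)$ annihilates $E_If$ for all continuous $f$
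supported in the interior of $I$. The real-analytic function
$t\mapsto\int_Bg(x)e(\gamma(t)\cdot x)\dd x$ then vanishes on $I$, and
hence at $t=0$. By the Hahn--Banach theorem, $e(\gamma(0)\cdot x)$ is a
limit in $L^4(B)$ of such functions $E_If$. Choosing $f$ accordingly on
each of the $R$ intervals brings
$\|E_\roi f\|_{L^4(B)}/\|S_Rf\|_{L^4(B)}$ arbitrarily close to $R^{1/2}$.
\end{remark}

\subsection{Why the frequency is fixed}\label{sec:example}

Proposition~\ref{prop:overlap} bounds the number of sets
$\gamma(I)-\gamma(J)$ through a given point. A single one of these sets can
nevertheless meet many others. For $\phi(T)=T^4-T^2/8$ we have
\[
\gamma(t+\tfrac14)-\gamma(t)=\big(\tfrac14,\ u(t)-\tfrac1{256}\big),
\qquad\text{where }u(t)=t^2(t+\tfrac38).
\]
Let $R$ be a multiple of $8$. The intervals
$J=[-\frac38,-\frac38+\frac1R)$ and $I=J+\frac14$ belong to $\cP_R$ and are
at distance at least $R^{-1}$. By the intermediate value theorem, $u(J)$
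contains $[0,\frac1{16R})$. This range contains $u(t')$ whenever
$0\leq t'<\frac14R^{-1/2}$. Thus every such $t'$ occurs in an exact
solution of \eqref{eq:system} with $s\in I$, $t\in J$ and $s'=t'+\frac14$.
These points $t'$ occupy at least $\frac14R^{1/2}$ members of $\cP_R$.

Proposition~3.1 of \cite{BBH} is worded for quadruples of intervals in
which \emph{all} choices of points nearly solve \eqref{eq:system}. The
orthogonality step in Section~4 of that paper needs a bound, uniform in
$R$, for quadruples in which \emph{some} choice of points does so. The
example shows that this stronger bound fails in general. Applying the
Cauchy--Schwarz inequality at each frequency separately, as in
Section~\ref{sec:proof}, makes it unnecessary.

\end{document}
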